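\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem*{premainthm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Least-area discs]{Least-area discs from finite triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lytchak and Stadler showed that a closed Lipschitz curve in a
$\CAT(\kappa)$ space, lying in a ball of radius $\pi/(2\sqrt\kappa)$ if
$\kappa>0$, bounds a least-area disc with controlled Lipschitz constant.
We give an elementary proof, in which a minimization over the vertices of
one triangulation replaces the structure theory of length-minimizing
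discs. It covers all curvature bounds and improves the constants.
\end{abstract}

\maketitle

\section{Introduction}

We give a direct proof of the following result, which Lytchak and Stadler
\cite{LS} obtained with the constant $5L$.

\begin{premainthm}
Among the Lipschitz extensions $\bar D\to\R^n$ of an $L$-Lipschitz map
$S^1\to\R^n$, the least parametrized area is attained by a $2L$-Lipschitz
map.
\end{premainthm}

For Jordan curves with free boundary parametrization, least-area discs go
back to Douglas \cite{Do} and Rad\'o \cite{Ra}, and in proper metric spaces
to Lytchak and Wenger \cite{LWe}. Curves with self-intersections were
treated by Hass \cite{Ha} and Creutz \cite{Cr}. The Lipschitz solutions of
\cite{LS} exist under any upper curvature bound. The general statement,
given there with the constant $10L$, is the following. Note that
$2+2\pi<10$.

\begin{mainthm}
Let $c\colon S^1\to X$ be an $L$-Lipschitz curve in a $\CAT(\kappa)$ space.
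For $\kappa>0$, suppose that $c$ lies in a closed ball of radius
$\pi/(2\sqrt\kappa)$. Then some Lipschitz extension $f\colon\bar D\to X$ of
$c$ minimizes parametrized area among all Lipschitz extensions. It can be
chosen $2L$-Lipschitz if $\kappa\le0$, and $(2+2\pi)L$-Lipschitz if
$\kappa>0$.
\end{mainthm}

As in \cite{LS}, the task is to replace a given filling by one with a
controlled Lipschitz constant and no more area. Lytchak and Stadler pass to
a length-minimizing disc and parametrize it by a geodesic cone. The weight
of their proof rests on the theorem that such discs inherit the curvature
bound, due to Petrunin and Stadler \cite{PS} and, for general $\kappa$, to
Lytchak and Wagner \cite{LWa}. The proof in \cite{PS} involves Moore's
quotient theorem, Gromov--Hausdorff compactness of disc retracts, and an
extension theorem for short maps.

We use none of this. We choose a triangulation on which a discrete energy
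of the filling is at most slightly larger than its area, and minimize that
energy over the positions of the interior vertices. Euclidean comparison
triangles then form a polyhedral disc with little positive curvature. We
remove this curvature by inserting flat sectors, and take the cone.
Self-intersections play no role, so no reduction to embedded curves is
needed. Besides textbook comparison geometry, we quote only Kirszbraun's
theorem, a retraction theorem and basic properties of area.

The proof in \cite{LS} is written out for $\kappa=0$. For $\kappa>0$ the
cone estimate does not carry over as it stands, because geodesics in a
$\CAT(\kappa)$ disc with long boundary need not be unique. We therefore
give this case in full. A reader interested only in $\kappa\le0$ can skip
Lemma~\ref{lem_barta} and the trigonometry in Lemma~\ref{lem_triangle}.

Several ideas are borrowed. The cone parametrization comes from
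\cite{PS,St,LS}, and the limit argument from \cite{GW,LS}. The first
variation argument for angle sums is that of \cite[Proposition~5.2]{PS}.
Discrete energies dominating a discrete area appear in \cite{PP,HS}; see
also \cite{Pe} for polyhedral area minimizers. Cutting and pasting
polyhedral surfaces is a classical method of Alexandrov's school, cf.\
\cite{BZ}, and Lemma~\ref{lem_barta} adapts Barta's eigenvalue estimate
\cite{Ba}.

\subsection{AI usage statement}
This note, including its proofs, was produced by an AI system.

\section{Plateau's problem}

\subsection{Notation}

We write $\bar D$ for the closed unit disc. We give
$S^1=\R/2\pi\mathbb Z$ its arc-length metric; a curve that is $L$-Lipschitz
for the chordal metric is also $L$-Lipschitz in this sense. We assume
$L>0$. All $\CAT(\kappa)$ spaces are complete; see \cite{AKP,BH} for their
basic geometry.

By rescaling, and since $\CAT(\kappa)$ implies $\CAT(0)$ for $\kappa<0$, it
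suffices to treat $\kappa\in\{0,1\}$. In a $\CAT(1)$ space, closed balls
$\bar B_R(p)$ with $R\le\pi/2$ are geodesic $\CAT(1)$ spaces. Moreover,
$\bar B_{\pi/2}(p)$ is a $1$-Lipschitz retract of the whole space: send a
point $x$ with $\pi/2<d(p,x)<\pi$ to the point of $[p,x]$ at distance
$\pi-d(p,x)$ from $p$, and all more distant points to $p$
\cite[Section~3]{LP}. Such a retraction does not increase area. So we
assume from now on that
\[
X\text{ is }\CAT(\kappa),\quad\kappa\in\{0,1\},\quad\text{and}\quad
X=\bar B_R(p)\text{ with }R\le\pi/2\text{ if }\kappa=1.
\]

We use three known facts.
\begin{itemize}
\item[(K)] A $1$-Lipschitz map to $X$ from a subset of $\R^2$ (if
$\kappa=0$) or of the unit sphere $S^2$ (if $\kappa=1$) has a $1$-Lipschitz
extension to all of $\R^2$, respectively $S^2$. See \cite{LaS} and
\cite[Theorem~5.1]{AKP11}.
\item[(R)] There is a $1$-Lipschitz retraction of the ultrapower $X^\omega$
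onto $X$. For $\kappa=0$ it is the nearest-point projection; for $\kappa=1$
see \cite[Theorem~1.1]{LP}.
\item[(H)] If directions $\xi_1,\dots,\xi_n,\xi_{n+1}=\xi_1$ at a point of
$X$ satisfy $\sum_j\angle(\xi_j,\xi_{j+1})<2\pi$, then some geodesic from
that point makes an acute angle with all of them. Indeed, the completed
space of directions is $\CAT(1)$, and a closed curve of length less than
$2\pi$ in a $\CAT(1)$ space lies in an open ball of radius $\pi/2$
\cite{AKP}.
\end{itemize}

For a geodesic triangle $\Delta$ in $X$, let $\bar\Delta$ be the solid
Euclidean triangle with the same side lengths, possibly degenerate, and let
$|\bar\Delta|$ be its area. The \emph{excess} of $\Delta$ at a vertex is the
positive part of its angle minus the corresponding angle of $\bar\Delta$.
We set it equal to $0$ if an adjacent side has length $0$.

\begin{Lem}\label{lem_triangle}
For every $\lambda>1$ there is $\delta>0$ such that, for all triangles
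$\Delta$ in $X$ with sides of length at most $\delta$:
\begin{enumerate}
\item[(a)] the comparison map $\partial\bar\Delta\to\Delta$ extends to a
$\lambda$-Lipschitz map $\bar\Delta\to X$;
\item[(b)] the three excesses of $\Delta$ add up to at most
$\kappa\lambda|\bar\Delta|$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\kappa=0$ this is triangle comparison together with (K). Let
$\kappa=1$. If $\bar\Delta$ is degenerate, then $\Delta$ lies on a geodesic
and both claims are clear.

Otherwise consider the spherical comparison triangle, with sides $a,b,c$,
half-perimeter $\ell$ and area $S$. Let $\tilde\alpha$ be its angle between
the sides $a$ and $b$. Let $\tilde d$ be the distance between the points on
these sides at distances $t$ and $t'$ from their common vertex. Then
\begin{gather*}
\sin^2\tfrac{\tilde\alpha}2=\frac{\sin(\ell-a)\sin(\ell-b)}{\sin a\,\sin b},
\qquad
\sin^2\tfrac{\tilde d}2=\sin^2\tfrac{t-t'}2
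 +\sin t\,\sin t'\,\sin^2\tfrac{\tilde\alpha}2,\\
\tan^2\tfrac S4=\tan\tfrac\ell2\,\tan\tfrac{\ell-a}2\,
 \tan\tfrac{\ell-b}2\,\tan\tfrac{\ell-c}2 .
\end{gather*}
Deleting $\sin$ and $\tan$ wherever they are applied to a length or an area
gives the formulas for the Euclidean counterparts $\alpha$, $\bar d$ and
$|\bar\Delta|$. All terms are nonnegative, so $\tilde d/\bar d$ and
$S/|\bar\Delta|$ tend to $1$ uniformly as $\delta\to0$.

Thus the comparison map is $\sqrt\lambda$-Lipschitz for small $\delta$.
Also, a small $\bar\Delta$ embeds in $S^2$ with all distances multiplied by
factors in $[\sqrt\lambda,\lambda]$. Now (K) gives (a). Both $\alpha$ and
the corresponding angle of $\Delta$ are at most $\tilde\alpha$, so the
excess is at most $\tilde\alpha-\alpha$. The three such differences add up
to $S$, which gives (b).
\end{proof}

\subsection{Lipschitz maps and area}

Let $u$ be a Lipschitz map from a planar domain to a metric space. By
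\cite{Ki}, at almost every point $y$ there is a seminorm $|du_y|$ with
\begin{equation}\label{eq_md}
d(u(y+a),u(y+b))=|du_y|(a-b)+o(|a|+|b|).
\end{equation}
The area of $u$ is the integral of the Jacobian of $|du_y|$, and it equals
$\int\#u^{-1}(z)\,d\mathcal H^2(z)$. It is invariant under bi-Lipschitz
changes of the domain, and it is monotone in the pseudometric
$d(u(\cdot),u(\cdot))$. For maps to $X$, the function $\sigma_y=|du_y|^2$ is
a quadratic form almost everywhere \cite[Section~11]{LWe}, so that
\[
\area(u)=\int\sqrt{\det\sigma_y}\,dy .
\]
Area is lower semicontinuous under uniform convergence of uniformly
Lipschitz maps into a complete metric space \cite[Corollary~5.8]{LWe}.

Given a pointwise bounded sequence of maps $f_k$ from a set to $X$, we call
the composition $f$ of its ultralimit with the retraction (R) its
\emph{limit map}. It satisfies
\begin{equation}\label{eq_lim}
d(f(y),f(y'))\le\lim\nolimits_\omega d(f_k(y),f_k(y')),
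\end{equation}
and $f(y)=\lim f_k(y)$ wherever this limit exists.

\begin{Lem}\label{lem_limit}
Let $f_k\colon\bar D\to X$ be $M_k$-Lipschitz, with $M_k\to M$ and
$f_k|_{S^1}\to c$ pointwise. Then $c$ has an $M$-Lipschitz extension $f$
with $\area(f)\le\liminf\area(f_k)$.
\end{Lem}

\begin{proof}
Pass to a subsequence along which the areas tend to their lower limit and,
by Arzel\`a--Ascoli, the pseudometrics $d_k(y,y')=d(f_k(y),f_k(y'))$
converge uniformly to some $d_\infty$. The limit map $f$ is an
$M$-Lipschitz extension of $c$. For $k\le\infty$, the map
$G_k\colon\bar D\to C(\bar D)$ given by $G_k(y)=d_k(y,\cdot)$ induces the
pseudometric $d_k$, and $G_k\to G_\infty$ uniformly. By \eqref{eq_lim} and
semicontinuity,
\[
\area(f)\le\area(G_\infty)\le\lim\area(G_k)=\lim\area(f_k).\qedhere
\]
\end{proof}

\subsection{Polyhedral discs}

A \emph{polyhedral disc} $Z$ is a closed disc glued from finitely many
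nondegenerate Euclidean triangles, with its length metric. For an interior
vertex $v$ with total angle $\theta_v$ we put
$K(v)=\max\{2\pi-\theta_v,0\}$, and we define
\[
W(Z)=\sum_vK(v)\,d(v,\partial Z).
\]
If $W(Z)=0$, then $Z$ is $\CAT(0)$ \cite[Chapter~II.5]{BH}. In general,
$W(Z)$ controls the boundary length we must add to make $Z$ a $\CAT(0)$
space.

\begin{Lem}\label{lem_sector}
For every polyhedral disc $Z$ there are a $\CAT(0)$ polyhedral disc $Z'$
and a $1$-Lipschitz map $q\colon Z'\to Z$ with the following properties.
Almost every point of $Z$ has exactly one preimage. The map $q$ takes
$\partial Z'$ onto $\partial Z$ by collapsing finitely many arcs of total
length $\frac\pi3W(Z)$, and it preserves arc length on the rest of
$\partial Z'$.
\end{Lem}

\begin{proof}
Suppose $K(v)>0$, and let $\beta\colon[0,r]\to Z$ be a shortest path from
$v$ to $\partial Z$. At each of its inner points, the angles on both sides
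are at least $\pi$.

Take a planar sector with apex $0$, radius $r$ and angle $K(v)$. Since
$\frac\pi3>1$, we can enlarge it to a polygon $P$ by replacing its circular
arc with a polygonal arc of length $\frac\pi3K(v)r$ in $\{|y|\ge r\}$. Cut
$Z$ open along $\beta$ and glue in $P$ along its two radii, with the apex at
$v$. The result is a polyhedral disc $Z_1$. Its total angle is $2\pi$ at
$v$, and at least $2\pi$ at the inner points of both seams. The map
$Z_1\to Z$ which is $y\mapsto\beta(\min\{|y|,r\})$ on $P$ and the identity
elsewhere is $1$-Lipschitz, and it collapses the new boundary arc.

The other vertices with $K>0$ keep their angles. Their distances to the
boundary do not change, since a shortest path to $\partial Z$ that meets
$\beta$ can be continued along a seam. So $Z_1$ has one such vertex fewer,
and $W(Z_1)=W(Z)-K(v)r$. The claim follows by induction.
\end{proof}

\begin{Lem}\label{lem_param}
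Let $Z$ be a polyhedral disc. Every $L$-Lipschitz homeomorphism
$\gamma\colon S^1\to\partial Z$ extends to a $(2L+W(Z))$-Lipschitz map
$\mu\colon\bar D\to Z$ with $\area(\mu)\le\mathcal H^2(Z)$.
\end{Lem}

\begin{proof}
Take $q\colon Z'\to Z$ from Lemma~\ref{lem_sector}, and put
\[
W=W(Z),\qquad L'=L+W/6,\qquad M=L+W/2,\qquad\rho=L'/M.
\]
Traverse the uncollapsed part of $\partial Z'$ as $\gamma$ does, but $L'/L$
times as fast, and traverse the collapsed arcs with speed $L'$. These arcs
take time $\tau=\pi W/(3L')$, and $2\pi L/L'+\tau=2\pi$. So we obtain an
$L'$-Lipschitz homeomorphism $\gamma'\colon S^1\to\partial Z'$ with
$q\circ\gamma'=\gamma\circ\psi$, where $\psi\colon\R\to\R$ is piecewise
linear with slopes $L'/L$ and $0$. The function $\psi-\id$ is periodic, and
its total decrease over a period is $\tau$. After rotating the parameter of
$\gamma'$, we therefore have $|\psi-\id|\le\tau/2$.

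Let $z\in Z'$ be the midpoint of $\gamma'(0)$ and $\gamma'(\pi)$. Let
$\nu(\cdot,\theta)\colon[0,1]\to Z'$ be the constant-speed geodesic from $z$
to $\gamma'(\theta)$. By convexity of the metric, it has length at most
$\frac\pi2L'$, and $\nu(t,\cdot)$ is $tL'$-Lipschitz. Define
\[
\mu(re^{i\theta})=
\begin{cases}
q(\nu(r/\rho,\theta)),&0\le r\le\rho,\\[2pt]
\gamma\bigl(\frac{1-r}{1-\rho}\,\psi(\theta)
 +\frac{r-\rho}{1-\rho}\,\theta\bigr),&\rho<r\le1.
\end{cases}
\]
This is a continuous extension of $\gamma$. (If $W=0$, then $\rho=1$ and
$\psi=\id$.) Since $L'=\rho M$, its speed with respect to $\theta$ is at
most $rM$ in both regions. Its speed with respect to $r$ is at most
$\frac\pi2M$; in the outer region this follows from $1-\rho=W/(3M)$ and
$L\tau/2\le\pi W/6$. By Cauchy--Schwarz, the Lipschitz constant of $\mu$ is
at most $\sqrt{1+\pi^2/4}\,M\le2M=2L+W$.

Let $N\subset Z'$ be the null set formed by $\partial Z'$ and the geodesics
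from $z$ to the vertices. Suppose $y=\nu(t,\theta)\notin N$. Then
$[y,\gamma'(\theta)]$ contains no vertex, so it is the straight
prolongation of $[z,y]$ up to its first boundary point. Hence $y$
determines $\theta$ and $t$. As $\mu$ maps the outer region into
$\partial Z$, almost every point of $Z$ has at most one preimage under
$\mu$. This gives the area bound.
\end{proof}

\subsection{Energy-minimizing triangulations}

Let $Q\subset\R^2$ be a square. A \emph{mesh} is a triangulation of $Q$ by
straight triangles, in each of which two sides are designated as
\emph{legs}. Let $V$ be its vertex set. For an edge $e$, let $4m_e$ be the
number of triangles having $e$ as a leg. Given $s>0$ and a map
$x\colon V\to X$, write $d_e=d(x_v,x_w)$ for $e=vw$, and define
\[
E_s(x)=\sum_eF_e(d_e),\qquad F_e(t)=m_et^2+t^4/s.
\]
We call $x$ \emph{minimizing} if it minimizes $E_s$ among maps with the same
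values on $V\cap\partial Q$.

Each triangle $T$ of the mesh gives a geodesic triangle $\Delta_T$ in $X$.
If $e,e'$ are the legs of $T$, then
\begin{equation}\label{eq_legs}
|\bar\Delta_T|\le\tfrac12d_ed_{e'}\le\tfrac14(d_e^2+d_{e'}^2).
\end{equation}
So the quadratic terms control area, and the quartic terms keep edges
short:
\begin{equation}\label{eq_control}
\sum_T|\bar\Delta_T|\le\sum_em_ed_e^2\le E_s(x),
\qquad d_e^4\le sE_s(x).
\end{equation}

\begin{Lem}\label{lem_mesh}
Let $u\colon Q\to X$ be Lipschitz and let $A>\area(u)$. For all small $s>0$
there are a mesh with edges of Euclidean length $O(s)$ and a minimizing map
$x\colon V\to X$ such that $x=u$ on $V\cap\partial Q$ and $E_s(x)<A$.
\end{Lem}

\begin{proof}
Every nonnegative quadratic form $\sigma$ on $\R^2$ satisfies
\[
\sqrt{\det\sigma}
=\inf\bigl\{\tfrac12(\sigma(a)+\sigma(b)):\det(a,b)=1\bigr\}.
\]
Divide $Q$ into congruent squares $Q_i$ and apply this to the mean of
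$\sigma_y=|du_y|^2$ over each $Q_i$. As the squares shrink, these means
converge to $\sigma_y$ boundedly and almost everywhere. So we can fix a
subdivision and vectors $a_i,b_i$ with $\det(a_i,b_i)=1$ such that
\begin{equation}\label{eq_mean}
\sum_i\int_{Q_i}\tfrac12\bigl(\sigma_y(a_i)+\sigma_y(b_i)\bigr)\,dy<A.
\end{equation}

Cut each $Q_i$ into convex cells along a grid of parallelograms spanned by
$sa_i$ and $sb_i$. Split every cell disjoint from $\partial Q_i$ by a
diagonal into two \emph{regular} triangles, with legs parallel to $a_i$ and
$b_i$. There are $O(1/s)$ other cells, each with at most eight corners. In
each of them, join an interior point to all corners of cells that lie on
its boundary, and choose legs arbitrarily. Since a point lies in a bounded
number of cells, this produces $O(1/s)$ further triangles.

We estimate $E_s(u|_V)$. Every $d_e$ is $O(s)$, and there are $O(s^{-2})$
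edges. Hence the quartic terms and the legs of the non-regular triangles
contribute $O(s)$. A regular triangle $T\subset Q_i$ has area $s^2/2$, so
its legs $e,e'$ contribute
\[
\tfrac14(d_e^2+d_{e'}^2)=\int_T\frac{d_e^2+d_{e'}^2}{2s^2}\,dy.
\]
By \eqref{eq_md}, these integrands converge boundedly and almost everywhere
to those in \eqref{eq_mean} as $s\to0$. Thus $E_s(u|_V)<A$ for small $s$.

Finally, take a minimizing sequence for $E_s$ with the boundary values of
$u$. It is bounded by \eqref{eq_control}, and its limit map $x$ is
minimizing by \eqref{eq_lim}.
\end{proof}

For the rest of this subsection, let $x$ be a minimizing map with all
$d_e<\pi/2$. Call an edge \emph{collapsed} if $d_e=0$. Let $v$ be an
interior vertex. For an uncollapsed edge $e=vw$, let $\xi_e$ be the
direction of $[x_v,x_w]$ at $x_v$. Move $x_v$ along a geodesic with
direction $\xi$. Collapsed edges contribute only to second order, so the
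first variation formula gives
\begin{equation}\label{eq_var}
\sum_{e\ni v,\ d_e>0}F_e'(d_e)\cos\angle(\xi,\xi_e)\le0.
\end{equation}

The triangles $\bar\Delta_T$ may be degenerate, so we thicken them. On each
$T$, pull back the Euclidean metric tensor by the affine map
$T\to\bar\Delta_T$, and add $\eta^2$ times the standard tensor of $\R^2$,
where $\eta>0$. An edge $e$ of Euclidean length $|e|$ gets the length
$\sqrt{d_e^2+\eta^2|e|^2}$ from both sides. This turns $Q$ into a polyhedral
disc $Z_\eta$. We write $K_\eta(v)$ for the value of $K(v)$ in $Z_\eta$.

\begin{Lem}\label{lem_angle}
For an interior vertex $v$, the number $\limsup_{\eta\to0}K_\eta(v)$ is at
most the sum of the excesses at $x_v$ of the triangles $\Delta_T$ with
$v\in T$.
\end{Lem}

\begin{proof}
If all edges at $v$ are collapsed, then the star of $v$ in $Z_\eta$ is a
scaled copy of its star in $Q$, and $K_\eta(v)=0$.

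Otherwise let $e_1,\dots,e_n,e_{n+1}=e_1$ be the uncollapsed edges at $v$,
in cyclic order. Since $F_e'>0$ on $(0,\infty)$, inequality \eqref{eq_var}
and (H) give
\[
\sum_j\angle(\xi_{e_j},\xi_{e_{j+1}})\ge2\pi.
\]
Consider the part of the star from $e_j$ to $e_{j+1}$. If it is a single
triangle $T$, its angle at $v$ tends to that of $\bar\Delta_T$. This limit
is at least $\angle(\xi_{e_j},\xi_{e_{j+1}})$ minus the excess. If it is not
a single triangle, its first and its last triangle each have exactly one
collapsed side, and that side contains $v$. By the law of cosines, both of
their angles at $v$ tend to $\pi/2$. Together they contribute
$\pi\ge\angle(\xi_{e_j},\xi_{e_{j+1}})$ in the limit. Summing over $j$
proves the claim.
\end{proof}

For $\kappa=0$ it follows that $W(Z_\eta)\to0$. For $\kappa=1$ we also need
to know that, on average, the area lies close to the boundary.

\begin{Lem}\label{lem_barta}
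Let $\kappa=1$ and $R<\pi/2$. Let $\phi\colon V\to[0,\infty)$ vanish on
$V\cap\partial Q$ and satisfy $|\phi_v-\phi_w|\le d_e$ for all edges $e=vw$.
Put $\phi_e=\min\{\phi_v,\phi_w\}$. Then
\[
\sum_em_ed_e^2\,\phi_e\le E_s(x).
\]
\end{Lem}

\begin{proof}
All sums run over uncollapsed edges $e=vw$. Put $r_v=d(p,x_v)$,
$h_v=\cos r_v>0$ and $k_e=F_e'(d_e)/\sin d_e$. Let $v$ be an interior
vertex, and let $\xi$ be the direction from $x_v$ to $p$. Angle comparison
and the spherical law of cosines give
\[
h_w\le h_v\cos d_e+\sin r_v\,\sin d_e\,\cos\angle(\xi,\xi_e),
\]
where the last term is absent if $x_v=p$. By \eqref{eq_var},
\[
\sum_{e\ni v}k_eh_w\le h_v\sum_{e\ni v}k_e\cos d_e.
\]
Multiply by $\phi_v^2/h_v$ and sum over $v$. Since $\phi$ vanishes on the
boundary and $\phi_v^2h_w/h_v+\phi_w^2h_v/h_w\ge2\phi_v\phi_w$, we get
$\sum2k_e\phi_v\phi_w\le\sum k_e(\phi_v^2+\phi_w^2)\cos d_e$. Hence
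\[
\sum2k_e(1-\cos d_e)\,\phi_v\phi_w
\le\sum k_e(\phi_v-\phi_w)^2\cos d_e\le\sum k_ed_e^2\cos d_e.
\]
On $[0,\pi/2]$ we have $2(1-\cos t)\ge t\sin t$ and $t\cos t\le\sin t$. Thus
$\sum d_eF_e'(d_e)\phi_e^2\le\sum d_eF_e'(d_e)$, and so
\[
\sum m_ed_e^2\,\phi_e^2\le\sum\bigl(m_ed_e^2+2d_e^4/s\bigr).
\]
The claim follows from $\phi_e\le\frac12(1+\phi_e^2)$.
\end{proof}

\subsection{Main Theorem}

We now combine the lemmas to improve a given filling.

\begin{Pro}\label{pro_improve}
If $\kappa=1$, assume $R<\pi/2$. Let $u\colon\bar D\to X$ be a Lipschitz
extension of an $L$-Lipschitz curve $c$. Then $c$ has a
$(2L+\kappa\area(u))$-Lipschitz extension of area at most $\area(u)$.
\end{Pro}

\begin{proof}
Fix $A>\area(u)$ and $\lambda>1$. Choose $\delta<\min\{\lambda-1,\pi/2\}$ as
in Lemma~\ref{lem_triangle}. Identify $\bar D$ with $Q$ by a bi-Lipschitz
homeomorphism, and take the mesh and the map $x$ from Lemma~\ref{lem_mesh}.
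By \eqref{eq_control}, all $d_e$ are at most $\delta$ when $s$ is small. Fix
such an $s$.

The affine maps from the triangles of $Z_\eta$ to the $\bar\Delta_T$ are
$1$-Lipschitz. Their compositions with the maps of
Lemma~\ref{lem_triangle}(a) agree on common edges. They define a
$\lambda$-Lipschitz map $g\colon Z_\eta\to X$ extending $x$. By
\eqref{eq_control},
\[
\lim_{\eta\to0}\mathcal H^2(Z_\eta)=\sum_T|\bar\Delta_T|<A.
\]

Next we show that $\limsup_{\eta\to0}W(Z_\eta)\le\kappa\lambda^2A$. As
$\eta\downarrow0$, the distance in $Z_\eta$ from a vertex $v$ to the
boundary decreases to a limit $\phi_v$, and $|\phi_v-\phi_w|\le d_e$ for
$e=vw$. Lemmas~\ref{lem_angle} and~\ref{lem_triangle}(b), followed by
\eqref{eq_legs}, give
\[
\limsup_{\eta\to0}W(Z_\eta)
\le\kappa\lambda\sum_T|\bar\Delta_T|\max_{v\in T}\phi_v
\le\kappa\lambda\sum_em_ed_e^2(\phi_e+\delta).
\]
This vanishes for $\kappa=0$. For $\kappa=1$ it is at most
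$\lambda(1+\delta)A\le\lambda^2A$, by Lemma~\ref{lem_barta}.

The boundary vertices divide $S^1$ into arcs of length $O(s)$. Let
$\gamma\colon S^1\to\partial Z_\eta$ map each arc with constant speed onto
the corresponding edge $e$. Since $d_e$ is at most $L$ times the length of
that arc, $\gamma$ is $(L+o(1))$-Lipschitz as $\eta\to0$. Extend $\gamma$ to
a map $\mu$ by Lemma~\ref{lem_param}. For small $\eta$, the map $g\circ\mu$
is $\lambda^3(2L+\kappa A)$-Lipschitz, has area at most $\lambda^2A$, and
agrees with $c$ at the endpoints of the arcs.

Now let $A\to\area(u)$, $\lambda\to1$ and $s\to0$. The resulting maps are
uniformly Lipschitz, so their boundary values converge to $c$.
Lemma~\ref{lem_limit} gives the required extension.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\kappa=0$. By (K), the curve $c$ has Lipschitz extensions. Take a
sequence of them whose areas tend to the infimum. By
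Proposition~\ref{pro_improve} we may assume that they are $2L$-Lipschitz,
and Lemma~\ref{lem_limit} yields $f$.

Let $\kappa=1$ and $X=\bar B_{\pi/2}(p)$. For $t\in[0,1]$, let $H_t(y)$ be
the point of $[p,y]$ at distance $t\,d(p,y)$ from $p$. On the round
hemisphere, at distance $r$ from the pole, this map stretches by $t$
radially and by $\sin(tr)/\sin r$ tangentially. Both factors are at most
$\sin(\pi t/2)$. By comparison, $H_t$ is $\sin(\pi t/2)$-Lipschitz on $X$.
(Two points at distance $\pi$ have images at distance at most $t\pi$, by the
triangle inequality.) Hence $te^{i\theta}\mapsto H_t(c(\theta))$ is a
Lipschitz extension of $c$, with area at most
\[
\int_0^{2\pi}\!\!\int_0^1\frac\pi2\cdot L\sin\frac{\pi t}2\,dt\,d\theta
=2\pi L.
\]

So there are Lipschitz extensions $u_k$ of $c$ whose areas are at most
$2\pi L$ and tend to the infimum. Choose $t_k<1$ with $t_k\to1$, and apply
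Proposition~\ref{pro_improve} to $H_{t_k}\circ u_k$ in the ball
$\bar B_{t_k\pi/2}(p)$. This gives $(2+2\pi)L$-Lipschitz maps of area at
most $\area(u_k)$ whose boundary values $H_{t_k}\circ c$ converge to $c$.
Again Lemma~\ref{lem_limit} yields $f$.
\end{proof}

\end{document}
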